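# Time-local quantum trajectories at all times for coupled cavity arrays in a non-Markovian bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an array of $N$ coupled cavities admits an exact time-local quantum state diffusion (QSD) equation. The known finite-temperature equation is shown to break down at a finite time in resonant arrays, before a cat-like state reaches its best transfer. We remove the breakdown by correlating the two thermal noises. For every array and every nonzero temperature, this gives an exact time-local QSD equation whose coefficients are finite at all times, even when no time-local master equation exists. At zero temperature, no linear unraveling of any kind can remove the breakdown. For finite-level arrays with arbitrary interactions in a thermal continuum, we prove that the standard $O$ operators exist at all times with probability one.

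## 1. Introduction

Memory effects become important whenever a cavity or a qubit exchanges energy with a structured reservoir. The non-Markovian QSD approach [1,2] describes them by an average over stochastic pure states. Its equation of motion contains functional derivatives with respect to the noise, and it becomes time-local once these are replaced by system operators, the $O$ operators. Zhao, Jing, You and Yu [3] found the $O$ operators for a chain of $N$ cavities in a common thermal bath and applied them to cat-state transfer. That application was recently developed further in Ref. [4]. Exact master equations are now also known for general Gaussian systems [5–7].

The construction of Refs. [3,4] leads to nonlinear equations for the coefficients of the $O$ operators. It does not show that their solutions exist at all times. Krönke and Strunz [8] observed that existence is equivalent to invertibility of the stochastic propagator. Finite-time poles were already found at zero temperature in Ref. [1], and Chen *et al.* [9] recently related such poles to zeros of a one-excitation determinant. Time-local master equations have similar singularities [10,11]. The general methods that avoid them give up a first-order equation for a single state. They use higher time derivatives [11], a hierarchy of auxiliary states [12,13], or a second average over auxiliary noise [14].

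Here we show that a single time-local equation can be kept at all times. We obtain four results.

1. The finite-temperature trajectories and $O$ operators of an arbitrary cavity network are expressed through one linear integral equation, which locates all their singularities.
2. At any nonzero temperature, almost every member of an explicit family of noise correlations has no singularity.
3. At zero temperature, a singularity followed by a revival cannot be removed by any choice of noise, Gaussian or not.
4. For any finite-level system in a thermal continuum, the usual $O$ operators exist at all times almost surely.

The freedom to correlate the noises is known [15–17]. Solving Gaussian stochastic equations through an integro-differential problem goes back to Bassi and Ferialdi [18], and Result 1 adapts that idea. To our knowledge, Results 2–4 are new.

Section 2 treats the general $N$-cavity model. Section 3 applies it to two and three resonant cavities, and Sec. 4 considers anharmonic arrays. Section 5 contains our conclusions. The longer derivations are given in the appendices.

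## 2. $N$ coupled cavities with correlated thermal noises

### 2.1 Model and QSD equation

Let $a$ be the column of cavity operators $a_1,\dots,a_N$. We take

$$
H_{\rm tot}=H_{\rm s}+\sum_j\nu_jb_j^\dagger b_j+\sum_j\big(b_j^\dagger k_ja+a^\dagger k_j^\dagger b_j\big),\qquad H_{\rm s}=a^\dagger ha, \tag{1}
$$

where $h$ is any Hermitian matrix and the $k_j$ are any row vectors. Reference [3] treats a chain with $k_j=g_j(l_1,\dots,l_N)$. Sums over $j$ may be integrals.

The bath is initially uncorrelated with the array. Mode $j$ is thermal with occupation $n_j$, and we assume $\sum_j(1+n_j)|k_j|^2<\infty$. By *finite temperature* we mean only that $n_j>0$ for all $j$. We write $r_j=n_j/(n_j+1)$, which equals $e^{-\nu_j/k_BT}$ in equilibrium, and

$$
\alpha[\phi](\tau)=\sum_j\phi_j\,k_j^\dagger k_j\,e^{-i\nu_j\tau}.
$$

Let $z_j,y_j$ be independent standard complex Gaussian variables. Choose $|\theta_j|\le1$ and put $w_j=\theta_j\bar z_j+\sqrt{1-|\theta_j|^2}\,y_j$. The two noises are the row and the column

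$$
z_t^*=\sum_j\sqrt{n_j+1}\,z_jk_je^{i\nu_jt},\qquad w_t^*=\sum_j\sqrt{n_j}\,w_jk_j^\dagger e^{-i\nu_jt}. \tag{2}
$$

Their paths are locally square integrable, and each separately has the usual statistics. With $M$ denoting the ensemble mean, their cross-correlation is

$$
M[w_t^*z_s^*]=\alpha[m-n](t-s),\qquad m_j=n_j+\theta_j\sqrt{n_j(n_j+1)}. \tag{3}
$$

The condition $|\theta_j|\le1$ reads $|m_j|^2\le n_j(1+2\operatorname{Re}m_j)$. In terms of $q_j=m_j/(1+m_j)$, the admissible noises are therefore

$$
|q_j|^2\le r_j . \tag{4}
$$

The choice $q_j=r_j$ gives the independent noises of Refs. [1–4]. The choice $q_j=0$ corresponds to the thermal scheme of Ref. [19].

With $\Theta$ the step function, define

$$
\Gamma(\tau)=\Theta(\tau)\,\alpha[1](\tau)+\alpha[m](\tau).
$$

The QSD equation for these noises, whose exactness is verified below, is

$$
\partial_t\psi_t=(-iH_{\rm s}+z_t^*a+a^\dagger w_t^*)\psi_t-\sum_{i,l}\int_0^t\!ds\left[a_i^\dagger\Gamma_{il}(t-s)\frac{\delta\psi_t}{\delta z^*_{s,l}}+a_l\Gamma_{il}(s-t)\frac{\delta\psi_t}{\delta w^*_{s,i}}\right]. \tag{5}
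$$

For $m=n$ it reduces to the equation of Ref. [3].

A *linear unraveling* is a random family of linear maps $G_t$ such that $M[G_t|\psi\rangle\langle\psi|G_t^\dagger]$ is the exact reduced state $\rho_t$ for each input $\psi$. It is *time-local* if $\psi_t=G_t\psi$ obeys a uniquely solvable equation $\partial_t\psi_t=\mathcal L_t\psi_t$. The linear operator $\mathcal L_t$ may depend on the noise history, but not on $\psi$. Our negative results use only one consequence of time-locality:

$$
G_{t_0}\psi=0\ \Longrightarrow\ G_t\psi=0\quad\text{for all }t>t_0. \tag{6}
$$

### 2.2 Exact trajectories and $O$ operators

For fixed $t$, consider the linear problem

$$
\partial_sx(s)+ihx(s)+\int_0^t\Gamma(s-s')x(s')\,ds'=f(s),\qquad x(0)=v, \tag{7}
$$

on $0\le s\le t$. For $f=0$, multiplying by $x^\dagger$, integrating and taking the real part gives

$$
|v|^2-|x(t)|^2=\sum_j(1+2\operatorname{Re}m_j)\,|k_j\hat x_j|^2,\qquad \hat x_j=\int_0^te^{i\nu_js}x(s)\,ds. \tag{8}
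$$

Problem (7) is uniquely solvable whenever $\operatorname{Re}m_j>-1/2$ and $\sum_j|m_j||k_j|^2<\infty$. This includes every admissible noise. To see it, let $(Vf)(s)=\int_0^se^{-ih(s-s')}f(s')ds'$. Then (7) is the Fredholm equation

$$
(1+V\Gamma)x=e^{-ihs}v+Vf. \tag{9}
$$

If $v=f=0$, Eq. (8) forces $k_j\hat x_j=0$ for all $j$. The term $\alpha[m]$ then drops out, and the remaining Volterra equation gives $x=0$. The Fredholm alternative proves the claim and shows that $\Delta(t)=\det(1+V\Gamma)\ne0$.

We write the solution as

$$
x_t(s)=X(t,s)v+\int_0^tR(t,s,s')f(s')\,ds',
$$

and define

$$
K(t)=X(t,t),\qquad Y(t,s)=R(t,t,s),\qquad B(t,s)=\int_0^tR(t,s,s')\Gamma(s'-t)\,ds'.
$$

These matrices are continuous, apart from the unit jump of $R$ at $s=s'$. They also depend continuously on $h$ and $\Gamma$. Equation (8) gives $\|K\|\le1$.

The kernel of $V\Gamma$ is continuous and independent of $t$, so $t$ enters Eq. (9) only as an integration limit. Differentiating that limit in the equation and in its Fredholm determinant gives

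$$
\partial_tx_t(s)=-B(t,s)x_t(t),\qquad \dot\Delta=\Delta\operatorname{tr}B(t,t). \tag{10}
$$

Together with Eq. (7), this yields

$$
\frac{d}{dt}x_t(t)=f(t)-[ih+B(t,t)]x_t(t)-\int_0^t\Gamma(t-s)x_t(s)\,ds. \tag{11}
$$

Let $|v)=e^{a^\dagger v}|0\rangle$. It suffices to propagate these states, since cat-like states are their linear combinations and Fock states are their derivatives in $v$.

**Result 1.** *For every admissible noise, take $f=w^*$ in Eq. (7). Then*

$$
\psi_t=G_t|v)=\Delta(t)^{-1}\exp\Big[\int_0^tz_s^*x_t(s)\,ds\Big]\,\big|x_t(t)\big) \tag{12}
$$

*solves Eq. (5) and is an exact linear unraveling. The $O$ operators exist at time $t$ if and only if $\det K(t)\neq0$.*

*Proof.* Equation (12) gives $a\psi_t=x_t(t)\psi_t$ and

$$
\frac{\delta\psi_t}{\delta z_s^*}=x_t(s)\psi_t,\qquad
\frac{\delta\psi_t}{\delta w_s^*}=O_2\psi_t,\qquad O_2=a^\dagger Y(t,s)+\int_0^tz_{s'}^*R(t,s',s)\,ds'. \tag{13}
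$$

The last term of Eq. (5) therefore equals

$$
-\Big[\operatorname{tr}B(t,t)+a^\dagger B(t,t)x_t(t)+\int_0^tz_s^*B(t,s)x_t(t)\,ds\Big]\psi_t .
$$

Differentiating Eq. (12) with the help of Eqs. (10) and (11) now reproduces Eq. (5) term by term. Appendix A shows that the ensemble mean is the exact reduced state.

If $K(t)$ is invertible, we can eliminate $v$ from $x_t(s)$. This gives $\delta\psi_t/\delta z_s^*=O_1\psi_t$ with

$$
\begin{aligned}
O_1&=X(t,s)K(t)^{-1}a+\int_0^tS(t,s,s')w_{s'}^*\,ds',\\
S(t,s,s')&=R(t,s,s')-X(t,s)K(t)^{-1}Y(t,s').
\end{aligned} \tag{14}
$$

If instead $K(t)v=0$ for some $v\ne0$, then $G_t|v)$ and $G_t|0)$ are proportional and nonzero. Their multipliers $x_t(s)$ in Eq. (13) differ by $X(t,s)v$, which is nonzero for $s$ near $0$. No linear operator $O_1$ can reproduce both. ∎

In the second case, suppose $K$ is invertible again at a later time. The two trajectories are then linearly independent again, which violates property (6). Hence no other time-local equation describes these trajectories either.

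Where $K$ is invertible, Eq. (5) takes the time-local form

$$
\partial_t\psi_t=\Big[a^\dagger\dot KK^{-1}a+\tilde z_ta+a^\dagger\tilde w_t-\operatorname{tr}B(t,t)\Big]\psi_t, \tag{15}
$$

with the causally filtered noises

$$
\tilde z_t=z_t^*-\int_0^tz_s^*B(t,s)\,ds,\qquad
\tilde w_t=w_t^*-\int_0^t\!\!\int_0^t\Gamma(t-s)S(t,s,s')w_{s'}^*\,ds\,ds'.
$$

In the Bargmann representation of the cavities, Eq. (15) is a linear first-order equation and is solved uniquely by characteristics.

### 2.3 Existence at all times at finite temperature

It remains to keep $K(t)$ invertible. We use the one-parameter family

$$
q_j=-r_j^{\,\sigma},\qquad\text{that is,}\qquad m_j=-\frac{1}{1+r_j^{-\sigma}}, \tag{16}
$$

with complex $\sigma$. By Eq. (4), it is admissible for $\operatorname{Re}\sigma\ge1/2$.

**Result 2.** *Consider any array (1) at finite temperature. For every $\sigma$ with $\operatorname{Re}\sigma>1/2$ outside a set of zero area, $\det K(t)\ne0$ for all $t\ge0$. Equation (15) is then an exact time-local QSD equation on $[0,\infty)$. Its deterministic coefficients, and those of both $O$ operators, are bounded on every finite time interval.*

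*Proof.* We continue problem (7) to the larger half-plane $\operatorname{Re}\sigma>0$, where it need not describe any noise. There $|q_j|<1$, so $\operatorname{Re}m_j>-1/2$.

For $\sigma$ in a compact part of this half-plane, $|1+e^{\sigma y}|$ is bounded below uniformly in $y\geq0$, because it never vanishes and diverges as $y\to\infty$. Thus $m_j$ is bounded uniformly in $j$. The operator $1+V\Gamma$ is therefore invertible and holomorphic in $\sigma$. It follows that

$$
F(t,\sigma)=\det K(t)
$$

is holomorphic in $\sigma$. By Eq. (11), $\partial_tF$ is continuous in $(t,\sigma)$.

As $\sigma$ decreases to $0$ along the real axis, $m_j\to-1/2$ and the weights in Eq. (8) tend to zero. Appendix B.1 shows that $K(t)^\dagger K(t)\to1$ in this limit, for every $t$. So $F(t,\cdot)$ is never identically zero, and all its zeros are isolated.

By the lemma in Appendix B.2, the values of $\sigma$ that are zeros for some $t$ form a set of zero area. For every other $\sigma$ with $\operatorname{Re}\sigma>1/2$, $K(t)^{-1}$ is continuous on $[0,\infty)$ and Result 1 applies. ∎

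No assumption on the coupling strength, memory time or boundary conditions was needed, and the bath may be discrete.

The exceptional set does not have to be computed. Draw $\sigma$ once from any probability density on $\operatorname{Re}\sigma>1/2$. The resulting noise depends only on the bath, and for each $h$ it gives a regular equation with probability one.

This prescription is also uniform in $h$. For a fixed horizon $\tau$, let $p_l(h)$ be the probability that $\min_{t\le\tau}|\det K|\le1/l$. These functions are upper semicontinuous in $h$ and decrease to zero as $l\to\infty$. By Dini's theorem they do so uniformly on compact sets. Since $\|K^{-1}\|\le|\det K|^{-1}$, one bound on the coefficients holds for each array in a compact family, with probability as close to one as desired.

### 2.4 Zero temperature

At $T=0$, Eq. (4) leaves only $m=0$. Then $K$ equals the one-photon amplitude matrix $u$, defined by

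$$
\dot u+ihu+\int_0^t\alpha[1](t-s)u(s)\,ds=0,\qquad u(0)=1. \tag{17}
$$

One might hope to remove its singularities with squeezed noise, non-Gaussian noise or jumps. This is impossible.

**Result 3.** *Let $T=0$. If $\operatorname{rank}u(t_1)>\operatorname{rank}u(t_0)$ for some $t_1>t_0$, no linear unraveling is time-local on $[0,t_1]$. If the bath frequencies are bounded below, a time-local linear unraveling on $[0,\infty)$ exists if and only if $\det u(t)$ never vanishes.*

*Proof.* Write $|v\rangle=a^\dagger v|0\rangle$ for a one-photon state. The exact dynamics leaves $|0\rangle\langle0|$ fixed and maps

$$
|v\rangle\langle0|\mapsto|uv\rangle\langle0|,\qquad |v\rangle\langle v|\mapsto|uv\rangle\langle uv|+(|v|^2-|uv|^2)|0\rangle\langle0|.
$$

Any linear unraveling thus has $G_t|0\rangle=c_t|0\rangle$ with $M|c_t|^2=1$. With $Q=1-|0\rangle\langle0|$, the two displayed maps give

$$
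M\big\|QG_t|v\rangle-c_t|uv\rangle\big\|^2=|uv|^2-2|uv|^2+|uv|^2=0 .
$$

Restrict $G_t$ to states with at most one photon. Its rank is almost surely at most $1+\operatorname{rank}u(t)$, with equality when $c_t\ne0$. The event $c_{t_1}\ne0$ has positive probability. On it the rank increases between $t_0$ and $t_1$, contradicting property (6).

If the frequencies are bounded below, $u(t)$ is a block of $e^{-iH_1t}$ for a semibounded one-photon Hamiltonian $H_1$. It is analytic for $\operatorname{Im}t<0$ and continuous up to the real axis. Since $\det u(0)=1$, the reflection principle prevents $\det u$ from vanishing on an interval. Every zero is therefore followed by an increase of rank. If there is no zero, Result 1 supplies the unraveling. ∎

A rank increase of $u$ also excludes a uniquely solvable first-order master equation, at *every* temperature. Indeed, a coherent input $v$ evolves into the output for the vacuum, displaced by $u(t)v$. Two inputs can then merge at $t_0$ and separate at $t_1$, which is the familiar obstruction [10,11]. Result 2 shows that at $T>0$ the trajectories can remain time-local when their mean cannot.

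## 3. Two and three cavities at resonance

### 3.1 Ornstein–Uhlenbeck noise

Take identical cavities coupled to the bath through $\sum_ia_i$, either with no direct coupling or on a uniform ring. Only the mode $N^{-1/2}\sum_ia_i$ sees the bath, so we may treat $u$ and $K$ as scalars.

We center the bath on this mode, work in its rotating frame, and take constant $n_j=n$ and $q_j=q$. The Ornstein–Uhlenbeck correlation of Ref. [3] gives $\alpha[1](\tau)=g^2e^{-\gamma|\tau|}$ with $g^2=N\gamma/2$. Equation (17) becomes $\ddot u+\gamma\dot u+g^2u=0$. For $\gamma<2N$, its minimum is

$$
u(t_*)=-e^{-\gamma t_*/2},\qquad t_*=\frac{\pi}{\sqrt{g^2-\gamma^2/4}}. \tag{18}
$$

For two uncoupled cavities, the transfer amplitude is $(u-1)/2$. Its modulus is largest at $t_*$, and it exceeds the Markov bound $1/2$ only after $u$ has crossed zero. On resonance, memory-assisted transfer thus takes place entirely beyond the first singularity of the master equation.

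The QSD equation with independent noises also fails before $t_*$, provided that

$$
r=\frac{n}{n+1}<e^{-\gamma t_*/2}. \tag{19}
$$

To show this, note that $K(t_*)$ is holomorphic in $|q|<1$, bounded by $1$, and equal to $u(t_*)$ at $q=0$. By the Schwarz–Pick lemma, it has no zero with $|q|<|u(t_*)|$. It is real for real $q$, so it is still negative at $q=r$. Since $K(0)=1$, the real function $K(t)$ at $q=r$ vanishes at some $t<t_*$.

Condition (19) holds for $n\le1.5$ when $N=2$ and $\gamma=0.1$. It holds for $n\le1.2$ for the three-cavity ring with $\gamma=0.2$. By continuity, the coefficients for independent noises are also unbounded as resonance is approached. In contrast, Result 2 shows that for $n>0$ almost every $q$ with $|q|<\sqrt r$ gives an equation valid at all times.

The numerical examples of Ref. [3] are detuned from the bath, and this argument does not concern them.

### 3.2 A single bath mode

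For one resonant bath mode, $\alpha[1]=g^2$, the time-local equation can be written down explicitly. With $f=0$, problem (7) becomes $x''=-g^2x$ with $x'(0)=qx'(t)$. Writing $c=\cos gt$, we find

$$
K=\frac{c-q}{1-qc},\qquad B(t,s)=\frac{gq\sin gs}{1-qc},\qquad \int_0^tY(t,s)\,ds=\frac{(1-q)\sin gt}{g(1-qc)} .
$$

The noises are constant in time, and Eq. (15) reads

$$
\partial_t\psi_t=\left[-\frac{g(1-q^2)\sin gt}{(c-q)(1-qc)}\,a^\dagger a+\frac{1-q}{1-qc}\,z^*a+\frac{1-q}{c-q}\,w^*a^\dagger-\frac{gq\sin gt}{1-qc}\right]\psi_t. \tag{20}
$$

For independent noises, $q=r$, there is a pole at $\cos gt=r$ at every temperature. For $q=i\sqrt r$ we have $|c-q|\ge\sqrt r$ and $|1-qc|\ge1$, so all coefficients are bounded uniformly on $[0,\infty)$. In particular, the coefficient of $a^\dagger a$ has modulus at most

$$
g\,\frac{1+r}{\sqrt r}=2g\cosh\frac{\nu}{2k_BT}.
$$

This bound diverges as $T\to0$, in agreement with Result 3.

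## 4. Anharmonic cavity arrays

We now let $H_{\rm s}$ be any Hamiltonian on a finite-dimensional space, and replace $a$ in the coupling by a column $L$ of arbitrary matrices. This covers photon-blockaded arrays, Kerr or Jaynes–Cummings arrays with a photon cutoff, and spin systems.

We assume that the spectral density matrix, the Fourier transform of $\alpha[1]$, is positive definite on some frequency interval. For a common bath with one coupling operator, this only asks for a positive spectral density on an interval.

For independent noises, $m=n$, the exact propagator [1,2,15] is

$$
G_t=\mathcal T\exp\Big[\int_0^t(-iH_{\rm s}+z_s^*L+L^\dagger w_s^*)_s\,ds-\int_0^t\!\!\int_0^tL_s^\dagger\,\Gamma(s-s')L_{s'}\,ds\,ds'\Big], \tag{21}
$$

where $\mathcal T$ orders the operators by their time labels.

Write $\xi=(z^*,w^*)$. The series is bounded term by term by the expansion of $\exp C\big(t+t^2+\int_0^t|\xi_s|ds\big)$; compare Ref. [13]. Hence $G_t$ is continuous in $(t,\xi)$ and entire in $\xi\in L^2$. By Eq. (5), $\|\partial_tG_t\|\le C'(1+|\xi_t|)$ for bounded $t$ and bounded $\int_0^t|\xi_s|ds$.

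**Result 4.** *Under these assumptions, suppose that the temperature is finite, or that $T=0$ and all $L_i$ are Hermitian. With probability one, $G_t$ is invertible for all $t\ge0$. The operators*

$$
O_1=\frac{\delta G_t}{\delta z_s^*}\,G_t^{-1},\qquad O_2=\frac{\delta G_t}{\delta w_s^*}\,G_t^{-1}
$$

*then exist, and the standard QSD equation is time-local on $[0,\infty)$.*

*Proof.* Fix a horizon $\tau$ and put $F(t,\xi)=\det G_t$. At $T=0$, $\xi$ means $z^*$ alone. Appendix C shows that $F(t,\cdot)$ is not identically zero for any $t$.

Call a path $e$ a *noise direction* if it is obtained from Eq. (2) with deterministic square-summable $z_j,w_j$. These directions are dense in $L^2[0,\tau]$. Indeed, a function orthogonal to all of them has a Fourier transform that vanishes on a frequency interval. That transform is entire, so it vanishes everywhere. Choose a countable dense set of nonzero directions.

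Suppose $F(t,\xi)=0$. The set where $F(t,\cdot)\ne0$ is open and nonempty, so $F(t,\xi+e)\ne0$ for one of the chosen directions. It is therefore enough to show that, for each such $e$, the event

$$
\mathcal B_e=\{\xi:\ F(t,\xi)=0\ne F(t,\xi+e)\ \text{for some }t\le\tau\}
$$

has probability zero. It is a countable union of closed sets, and so is measurable.

Decompose $\xi=\xi^\perp+\lambda e$, where $\lambda$ is a nondegenerate complex Gaussian variable independent of $\xi^\perp$. On $\mathcal B_e$, the number $\lambda$ is an isolated zero of $\lambda'\mapsto F(t,\xi^\perp+\lambda'e)$ for some $t$. For fixed $\xi^\perp$, this function is Lipschitz in the time variable $\int_0^t(1+|\xi_s^\perp|+|e_s|)ds$, locally uniformly in $\lambda'$.

By Appendix B.2, these values of $\lambda$ have zero area, so $\mathcal B_e$ has probability zero. Taking $\tau=1,2,\dots$ completes the proof. ∎

The hypothesis on the temperature or the coupling cannot be dropped. The proof of Result 3 uses only states with at most one excitation. It therefore applies to a two-level system with $L=\sigma_-$ in the resonant bath of Sec. 3.1 at $T=0$. Finite dimension cannot be dropped either, as condition (19) shows.

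## 5. Conclusion

Every linear cavity array of the form (1) at nonzero temperature has an exact time-local QSD equation valid at all times. The known equation with independent noises lacks this property, and so does the time-local master equation. A cross-correlation between the two thermal noises restores it without changing the reduced state. At zero temperature, the zeros of $\det u(t)$ obstruct every linear unraveling. For finite-level arrays in a thermal continuum, the usual $O$-operator ansatz holds almost surely, whatever the interactions.

These statements concern the linear, unnormalized equation. Apart from Eq. (20), our bounds apply to finite time intervals, and we have not studied sampling efficiency. Result 4 proves that the $O$ operators exist, but it does not give them a finite closed form.

## References

1. L. Diósi, N. Gisin and W. T. Strunz, Phys. Rev. A **58**, 1699 (1998).
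2. T. Yu, Phys. Rev. A **69**, 062107 (2004).
3. X. Zhao, J. Jing, J. Q. You and T. Yu, *Dynamics of coupled cavity arrays embedded in a non-Markovian bath*, arXiv:1204.1708.
4. X. Zhao and Y. Xia, *Non-Markovian environment induced Schrödinger cat state transfer in an optical Newton's cradle*, arXiv:2602.15430.
5. W.-M. Zhang, P.-Y. Lo, H.-N. Xiong, M. W.-Y. Tu and F. Nori, Phys. Rev. Lett. **109**, 170402 (2012).
6. L. Ferialdi, Phys. Rev. Lett. **116**, 120402 (2016).
7. G. Pellitteri, V. Giovannetti and V. Cavina, *Exact quantum transport in non-Markovian open Gaussian systems*, arXiv:2602.21190.
8. S. Krönke and W. T. Strunz, *Non-Markovian quantum trajectories, instruments and time-continuous measurements*, arXiv:1109.1338.
9. Y. Chen, H. Liu, K. Xiong, Q. Ding and E. Guo, *Exceptional points in non-Markovian quantum-state diffusion: From coefficient dynamics to state signatures*, arXiv:2611.13221.
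10. E. Andersson, J. D. Cresser and M. J. W. Hall, *Finding the Kraus decomposition from a master equation and vice versa*, arXiv:0801.4100.
11. A. S. Hegde, K. P. Athulya, V. Pathak, J. Piilo and A. Shaji, *Open quantum dynamics with singularities: Master equations and degree of non-Markovianity*, arXiv:2105.12505.
12. D. Suess, A. Eisfeld and W. T. Strunz, Phys. Rev. Lett. **113**, 150403 (2014).
13. Z. Zhang and Z. Cai, *A low-rank hierarchical framework for the non-Markovian stochastic Schrödinger equation with convergence analysis*, arXiv:2607.14689.
14. A. Tilloy, Quantum **1**, 29 (2017).
15. L. Diósi and L. Ferialdi, Phys. Rev. Lett. **113**, 200403 (2014).
16. A. A. Budini, *Symmetries of general non-Markovian Gaussian diffusive unravelings*, arXiv:1509.00889.
17. N. Megier, W. T. Strunz, C. Viviescas and K. Luoma, *Parametrization and optimization of Gaussian non-Markovian unravelings for open quantum dynamics*, arXiv:1710.08359.
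18. A. Bassi and L. Ferialdi, arXiv:0907.1615; L. Ferialdi and A. Bassi, arXiv:1204.4348.
19. R. Hartmann and W. T. Strunz, J. Chem. Theory Comput. **13**, 5834 (2017).
20. L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999); P. Zanardi, Phys. Lett. A **258**, 77 (1999).

## Appendix A. Deriving the ensemble mean for correlated noises

We first identify Eq. (12) at $m=n$ with the total state. We then pass to general $m$ by an isometry of the bath space. A subscript $n$ denotes quantities evaluated at $m=n$.

**The total state.** As in Refs. [1,2], write $b_j=-i(\sqrt{n_j+1}\,d_j-\sqrt{n_j}\,e_j^\dagger)$, with the modes $d_j,e_j$ initially in the vacuum. In the Bargmann representation $d_j^\dagger\to z_j$, $e_j^\dagger\to w_j$, the interaction-picture total state $\Psi_t$ obeys Eq. (5) with $m=n$.

The Hamiltonian is quadratic. A coherent input therefore stays a normalizable Gaussian, whose coefficients obey ordinary differential equations of Riccati type with a unique solution. Equation (12) is a Gaussian solution with the same initial value, so it equals $\Psi_t$.

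Define the Hilbert–Schmidt maps from bath amplitudes to $L^2[0,t]$,

$$
(E_1\phi)(s)=\sum_j\sqrt{n_j+1}\,k_j^\dagger e^{-i\nu_js}\phi_j,\qquad (E_2\phi)(s)=\sum_j\sqrt{n_j}\,k_j^\dagger e^{-i\nu_js}\phi_j .
$$

With the row $z=(z_j)$ and the column $w=(w_j)$, we have $z^*=zE_1^\dagger$ and $w^*=E_2w$. For any $v'$,

$$
(v'|\Psi_t=\Delta_n^{-1}e^{v'^\dagger K_nv}\exp(zDw+zp+\tilde pw), \tag{A1}
$$

where

$$
D=E_1^\dagger R_nE_2,\qquad p=E_1^\dagger X_nv,\qquad \tilde p=v'^\dagger Y_nE_2 .
$$

The operator $D$ is trace class, and normalizability implies $\|D\|<1$.

**The isometry.** Define a linear map $W$ from the bath Fock space to random variables by

$$
W e^{zp+\tilde pw}=e^{zp+\tilde pw-\tilde p\theta p}. \tag{A2}
$$

On the right, $z$ and $w$ are the correlated variables of Sec. 2.1, and $\theta=\operatorname{diag}(\theta_j)$. Since $M[(zp+\tilde pw)^2]=2\tilde p\theta p$, the Gaussian moment formula shows that the inner product of two such images is $\exp(p'^\dagger p+\tilde p\tilde p'^\dagger)$. This is the Fock inner product of the original vectors. So $W$ is an isometry, and the mean projector of $(1\otimes W)\Psi_t$ is $\rho_t$.

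**Its action on the Gaussian state.** Use the singular values $\mu_l$ of $D$ to factor $D=D_1D_2$, each factor carrying $\sqrt{\mu_l}$. With auxiliary standard complex Gaussian variables $\eta_l$,

$$
e^{zDw}=\big\langle e^{zD_1\eta+\eta^\dagger D_2w}\big\rangle_\eta .
$$

After multiplication by $e^{zp+\tilde pw}$, the integrand has Fock norm proportional to $\exp(\sum_l\mu_l|\eta_l|^2+\text{linear terms})$. This is integrable because $\max_l\mu_l<1$ and $\sum_l\mu_l<\infty$. We may therefore apply Eq. (A2) under the average. The remaining Gaussian integral gives

$$
We^{zDw+zp+\tilde pw}=\frac{\exp\big[(z-\tilde p\theta)(1+D\theta)^{-1}(Dw+p)+\tilde pw\big]}{\det(1+D\theta)}. \tag{A3}
$$

By Eq. (3), $\Gamma-\Gamma_n=E_2\theta E_1^\dagger$. The solutions $x$ and $x_n$ of Eq. (7) are thus related by $x=x_n-R_nE_2\theta E_1^\dagger x$. This implies

$$
E_1^\dagger x=(1+D\theta)^{-1}(Dw+p),\qquad v'^\dagger x(t)=v'^\dagger K_nv+\tilde pw-\tilde p\theta E_1^\dagger x .
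$$

Likewise, $1+V\Gamma=(1+V\Gamma_n)(1+R_nE_2\theta E_1^\dagger)$ gives $\Delta=\Delta_n\det(1+D\theta)$. Inserting these three identities in Eqs. (A1) and (A3), we obtain

$$
(v'|(1\otimes W)\Psi_t=\Delta^{-1}\exp\Big[\int_0^tz_s^*x(s)\,ds+v'^\dagger x(t)\Big],
$$

which is Eq. (12). Linearity extends the identity to superpositions of inputs.

## Appendix B. Zeros of the determinant

### B.1 The limit $\sigma\to0$

Fix $t$. For real $\sigma>0$, write $\Gamma=\Gamma_0+P$ as operators on $L^2[0,t]$. The part $\Gamma_0$ has kernel $\frac12\operatorname{sgn}(\tau)\alpha[1](\tau)$ and is anti-Hermitian. The part $P$ has kernel $\alpha[m+\frac12]$ and is positive. By dominated convergence,

$$
\|P\|\le\operatorname{tr}P=\frac t2\sum_j\frac{1-r_j^\sigma}{1+r_j^\sigma}\,|k_j|^2\longrightarrow0\qquad(\sigma\to0).
$$

This is the step that needs $r_j>0$.

Let $x$ solve Eq. (7) with $f=0$ and $|v|=1$. Equation (8) gives

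$$
\epsilon^2:=\langle x,Px\rangle=\tfrac12(1-|Kv|^2)\le\tfrac12,\qquad \|Px\|\le\|P\|^{1/2}\epsilon .
$$

The limiting operator $1+V\Gamma_0$ may have a kernel $\mathcal N$, so we cannot assume that $x$ stays bounded. Each $y\in\mathcal N$ satisfies $y'+(ih+\Gamma_0)y=0$ and $y(0)=0$. Equation (8) at $m=-1/2$ then gives $y(t)=0$. Since $ih+\Gamma_0$ is anti-Hermitian,

$$
0=\big[y^\dagger x\big]_0^t=\langle y',x\rangle+\langle y,x'\rangle=-\langle y,Px\rangle. \tag{B1}
$$

Let $x^\perp$ be the component of $x$ orthogonal to $\mathcal N$. Equation (9) gives

$$
(1+V\Gamma_0)x^\perp=e^{-ihs}v-VPx .
$$

The right side is bounded uniformly in $\sigma$ and $v$. Because $V\Gamma_0$ is compact, $1+V\Gamma_0$ is bounded below on $\mathcal N^\perp$. Hence $\|x^\perp\|\le C$. By Eq. (B1),

$$
\epsilon^2=\langle x^\perp,Px\rangle\le C\|P\|^{1/2}\epsilon .
$$

It follows that $\|1-K^\dagger K\|\le2C^2\|P\|\to0$.

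### B.2 Moving zeros cover no area

**Lemma.** *Let $F(t,\lambda)$ be holomorphic in $\lambda$ on an open set, and locally Lipschitz in the real variable $t$, locally uniformly in $\lambda$. The values of $\lambda$ that are isolated zeros of $F(t,\cdot)$ for some $t$ form a set of zero area.*

*Proof.* Let $Z_l$ be the set of pairs $(t,\lambda)$ at which the zero has order $l\ge1$, and put $F_l=\partial_\lambda^{\,l-1}F$. By Cauchy's estimates, $F_l$ is locally Lipschitz in $t$ and $\partial_\lambda F_l$ is continuous. On $Z_l$ we have $F_l=0$ and $\partial_\lambda F_l\ne0$.

In a small neighborhood of a point of $Z_l$, there is therefore a $c>0$ with $|F_l(t,\lambda)-F_l(t,\lambda')|\ge c|\lambda-\lambda'|$. For two points $(t,\lambda)$ and $(t',\lambda')$ of $Z_l$ in that neighborhood,

$$
c|\lambda-\lambda'|\le|F_l(t,\lambda')|=|F_l(t,\lambda')-F_l(t',\lambda')|\le C|t-t'| .
$$

These values of $\lambda$ form a Lipschitz image of a subset of the real line, which has zero area. Countably many such neighborhoods cover $\bigcup_lZ_l$. ∎

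## Appendix C. A noise path with an invertible propagator

We show that for each $t$ some square-integrable path makes Eq. (21) invertible. The idea is to use the noise as a control field and to apply the group averaging of dynamical decoupling [20].

Choose $z_s^*=\zeta_s$ and $w_s^*=-\zeta_s^\dagger$. In the Hermitian case at $T=0$, choose $z_s^*$ purely imaginary instead. In both cases the noise term is anti-Hermitian and generates a unitary $U(s)$. In its interaction picture, $G_t=U(t)\Phi$ with

$$
\Phi=\mathcal T\exp\Big[-i\int_0^t\tilde H_{\rm s}(s)\,ds-\int_0^t\!\!\int_0^t\tilde L^\dagger(s)\Gamma(s-s')\tilde L(s')\,ds\,ds'\Big], \tag{C1}
$$

where $\tilde A(s)=U(s)^\dagger AU(s)$.

Let $\mathcal G$ be the group of unitaries reached by piecewise constant controls. Each element can be reached in an arbitrarily short time by rescaling the control. The closure of $\mathcal G$ is compact. Let $\Pi(A)$ be the Haar average of $U^\dagger AU$ over this closure.

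The map $\Pi$ is a limit of finite convex combinations of conjugations by elements of $\mathcal G$. For each such combination, let $U(s)$ cycle rapidly through its elements. It spends the prescribed fraction of each cycle at each element, and switches by pulses of vanishing total duration. A diagonal choice gives a sequence of piecewise constant controls for which

$$
\int_0^t\phi(s)\tilde A(s)\,ds\longrightarrow\Pi(A)\int_0^t\phi(s)\,ds
$$

for every integrable $\phi$ and every $A$.

Each term of Eq. (C1) integrates a bounded kernel against a product of factors $\tilde A(s_l)$ with separate time variables. The kernel, including its ordering step functions, can be approximated in $L^1$ by sums of products of one-variable functions. In the limit, each factor may therefore be replaced by $\Pi(A)$. The series has a bound independent of the control, so the limit can be taken term by term.

Every $\Pi(A)$ commutes with $\mathcal G$, and hence with all $L_i$ and $L_i^\dagger$. The operators $\Pi(L_i)$ and $\Pi(L_i^\dagger)$ belong to the algebra generated by $1$, the $L_i$ and the $L_i^\dagger$. They therefore commute with one another and with $\Pi(H_{\rm s})$. Time ordering becomes irrelevant, and

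$$
\Phi\longrightarrow\exp\Big[-it\,\Pi(H_{\rm s})-\Pi(L)^\dagger\Big(\int_0^t\!\!\int_0^t\Gamma(s-s')\,ds\,ds'\Big)\Pi(L)\Big].
$$

A matrix exponential is invertible. Thus $\det G_t\ne0$ for all sufficiently late members of the sequence of controls. ∎
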